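\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Remp}{\widehat{\mathcal{R}}_n}
\newcommand{\mus}{\mu^{\star}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\tauh}{\widehat{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 ,\, #2 \rangle}
\newcommand{\finproof}{\hfill$\blacksquare$}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{A Short Proof of the Oracle Inequality\\ for Kernel Change-point Detection}
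\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequality of \citet{ACH} for the kernel change-point algorithm.
The linear and quadratic noise terms are handled together by one exponential moment bound, which follows by induction from Hoeffding's lemma for a single real random variable.
No concentration theorem is invoked.
The assumptions are unchanged and the numerical constants are smaller.
\end{abstract}

\section{Introduction}

The kernel change-point algorithm (KCP) segments a time series by mapping it into a Hilbert space and fitting a piecewise constant signal by penalized least squares.
\citet{HC} introduced the criterion for a given number of segments.
\citet{ACH} designed a penalty for selecting this number, and their main result (Theorem~2 in their paper) is an oracle inequality that holds for every sample size and in any dimension.
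This note simplifies the proof of that result.

\paragraph{Related work}
For real-valued signals, oracle inequalities of this kind are due to \citet{CR} and \citet{Leb}, within the model selection theory of \citet{BM}.
For bounded Hilbert-valued data, \citet{ACH} study a linear and a quadratic function of the noise separately.
They treat the first by Bernstein's inequality.
For the second, adapting an idea of \citet{Sau}, they integrate the tail bound of \citet{PS} to control all moments on each segment, and then apply Bernstein's inequality again.
We know of no other published proof of their theorem.
\citet{GA} address a different question, the localization of the change-points.
\citet{JD} prove an oracle inequality for $m$-dependent data, but its remainder, in the normalization used here, is of order $\sqrt{\log n}$ instead of $1/n$.

The original treatment of the quadratic term could be shortened by quoting other tools: the Hoeffding inequality of \citet{Pin} in Hilbert spaces \citep[see also][]{JS}, the bounded differences inequality \citep[as in][Appendix~B.2]{Bach}, or bounds obtained by Gaussian majorization \citep{HKZ,MS}.
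Each of these has its own proof, and the linear term would remain to be dealt with.

Our argument builds on two known ideas.
The first is to bound the exponential moment of a squared norm recursively, with weights that decrease just fast enough to absorb the error of each step.
It is used for stochastic gradient methods by \citet[Section~3.1]{Liu}, who build on \citet{CL} and \citet{Har}.
Our particular weights have the same form as those of the normal mixture martingale of \citet{RS}.
The second is the classical argument of \citet{BM}, which compares the selected estimator with the projection of the signal on another model.

\paragraph{Main contributions}
We show that one inequality (Proposition~\ref{pro.exp}) contains everything the oracle inequality requires of the noise, and we prove it by expanding a square and applying Hoeffding's lemma.
The oracle inequality (Theorem~\ref{thm.oracle}) then follows from a union bound and a few lines of algebra.
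The constant $83$ in the original remainder becomes $36$, and the threshold on the penalty constant, about $118$ in the original proof, becomes $72$.

\paragraph{Outline}
Section~\ref{sec.pb} recalls the problem and the algorithm.
The results are stated in Section~\ref{sec.theory} and proved in Section~\ref{sec.proofs}.
Section~\ref{sec.conclusion} discusses dependent data, and Appendix~\ref{app} recalls the proof of Hoeffding's lemma.

\section{The change-point problem and the kernel algorithm}
\label{sec.pb}

We observe independent random variables $X_1,\dots,X_n$ with values in a measurable space $\X$, on which a measurable positive semidefinite kernel $k$ is given.
A \emph{segmentation} $\tau$ is a partition of $\{1,\dots,n\}$ into intervals, called segments, and $D_\tau$ is their number.
We write $\cT_n$ for the set of segmentations; exactly $\binom{n-1}{D-1}$ of them have $D$ segments.
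Given a penalty $\pen:\cT_n\to\R$, KCP selects
\begin{equation}\label{eq.tauh}
\tauh\in\argmin_{\tau\in\cT_n}\bigl\{\Remp(\tau)+\pen(\tau)\bigr\},
\end{equation}
where
\[
\Remp(\tau):=\frac1n\sum_{i=1}^n k(X_i,X_i)-\frac1n\sum_{I\in\tau}\frac1{|I|}\sum_{i,j\in I}k(X_i,X_j).
\]

\section{Theoretical analysis}
\label{sec.theory}

\subsection{Notation and assumptions}

Let $\cH$ be the reproducing kernel Hilbert space of $k$, and let $Y_i:=k(X_i,\cdot)\in\cH$.
Our assumptions are those of \citet{ACH}: the $X_i$ are independent, $\cH$ is separable, and for some $M\in(0,\infty)$,
\begin{equation}\label{hyp}\tag{\textbf{Db}}
\forall i\in\{1,\dots,n\},\qquad \norm{Y_i}^2=k(X_i,X_i)\le M^2\quad\text{a.s.}
\end{equation}
Set $\mus_i:=\E[Y_i]$ and $\eps_i:=Y_i-\mus_i$.
We regard $Y$, $\mus$ and $\eps$ as elements of $\cH^n$, with inner product $\ip{f}{g}:=\sum_i\ip{f_i}{g_i}$, and we use the same symbols for norms and inner products in $\cH$ and $\cH^n$.
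The quadratic risk of $g\in\cH^n$ is $\cR(g):=n^{-1}\norm{g-\mus}^2$.

\subsection{Abstract formulation of KCP}

Let $F_\tau\subset\cH^n$ be the subspace of vectors that are constant on each segment of $\tau$.
For $g\in\cH^n$, let $\Pi_\tau g\in F_\tau$ be obtained by averaging $g$ over each segment.
Since $g-\Pi_\tau g$ sums to zero on each segment, $\Pi_\tau$ is the orthogonal projection onto $F_\tau$, and
\begin{equation}\label{eq.proj}
\norm{\Pi_\tau g}^2=\sum_{I\in\tau}\frac1{|I|}\Bigl\lVert\sum_{i\in I}g_i\Bigr\rVert^2 .
\end{equation}
Define $\muh_\tau:=\Pi_\tau Y$.
As $\ip{Y_i}{Y_j}=k(X_i,X_j)$, Eq.~\eqref{eq.proj} gives
\begin{equation}\label{eq.ls}
n\Remp(\tau)=\norm{Y}^2-\norm{\Pi_\tau Y}^2=\norm{Y-\muh_\tau}^2 .
\end{equation}
Finally, $\muh_\tau$ belongs to $F_\tau$, in which $\Pi_\tau\mus$ is the closest point to $\mus$, so
\begin{equation}\label{eq.bias}
\cR(\Pi_\tau\mus)\le\cR(\muh_\tau).
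\end{equation}

\subsection{A joint exponential inequality for the linear and quadratic terms}

\begin{proposition}\label{pro.exp}
Under the assumptions above, for every $\tau\in\cT_n$ and every deterministic $v\in\cH^n$,
\[
\E\exp\Bigl(\ip{v}{\eps}-M^2\norm{v}^2+\frac{\norm{\Pi_\tau\eps}^2}{8M^2}\Bigr)\le 2^{D_\tau}.
\]
\end{proposition}
The proof is given in Section~\ref{sec.proof.exp}.

\subsection{Oracle inequality for KCP}

For $\tau\in\cT_n$, define
\[
w(\tau):=\log\binom{n-1}{D_\tau-1}+D_\tau .
\]

\begin{theorem}\label{thm.oracle}
Under the assumptions above, for every $\eta\in(0,1/2]$ and $y\ge0$, there is an event of probability at least $1-\e^{-y}$ on which the following holds.
For every $C\ge 8/\eta^2$, every penalty such that
\begin{equation}\label{eq.pen}
\forall\tau\in\cT_n,\qquad \pen(\tau)\ge\frac{CM^2}{n}\,w(\tau),
\end{equation}
and every $\tauh$ satisfying Eq.~\eqref{eq.tauh},
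\begin{equation}\label{eq.oracle}
\cR(\muh_{\tauh})\le\frac{1+\eta}{1-\eta}\,\inf_{\tau\in\cT_n}\bigl\{\cR(\Pi_\tau\mus)+\pen(\tau)\bigr\}+\frac{8M^2y}{\eta(1-\eta)\,n}.
\end{equation}
\end{theorem}
The proof is given in Section~\ref{sec.proof.oracle}.
Taking $\eta=1/3$ and using Eq.~\eqref{eq.bias}, we obtain that if $C\ge72$, then with probability at least $1-\e^{-y}$, every minimizer $\tauh$ satisfies
\[
\cR(\muh_{\tauh})\le 2\inf_{\tau\in\cT_n}\bigl\{\cR(\muh_\tau)+\pen(\tau)\bigr\}+\frac{36\,yM^2}{n}.
\]
This is Theorem~2 of \citet{ACH}, with $L_1=72$ and with $36$ in place of $83$.
Small values of $\eta$ give a leading constant arbitrarily close to one, a possibility they also point out.

The event does not depend on the penalty, which may therefore be chosen from the data as long as Eq.~\eqref{eq.pen} holds.
The proof also applies verbatim when the minimum in Eq.~\eqref{eq.tauh} and the infimum in Eq.~\eqref{eq.oracle} are both restricted to a nonempty subset of $\cT_n$, such as $\{\tau:D_\tau\le D_{\max}\}$.

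\section{Main proofs}
\label{sec.proofs}

Dividing $k$ and $\pen$ by $M^2$, and multiplying $v$ by $M$, we may assume that $M=1$.
Then $\norm{\eps_i}\le2$ almost surely.
Moreover, $|\ip{h}{Y_i}|\le\norm{h}$ almost surely for each $h\in\cH$, so Hoeffding's lemma (Lemma~\ref{lem.hoeffding}) gives
\begin{equation}\label{eq.hoeffding}
\forall h\in\cH,\qquad \E\exp\ip{h}{\eps_i}\le\exp\bigl(\norm{h}^2/2\bigr).
\end{equation}

\subsection{Exponential inequality: proof of Proposition~\ref{pro.exp}}
\label{sec.proof.exp}

By Eq.~\eqref{eq.proj} and independence, the expectation is a product over the segments of $\tau$.
It suffices to bound each factor by $2$.
Relabel the segment under consideration as $\{1,\dots,m\}$, and for $0\le j\le m$ set
\[
S_j:=\sum_{i\le j}\eps_i,\qquad
a_j:=\frac1{4(m+j)},\qquad
W_j:=\exp\Bigl(a_j\norm{S_j}^2+\sum_{i\le j}\bigl[\ip{v_i}{\eps_i}-\norm{v_i}^2\bigr]\Bigr).
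\]
Then $W_0=1$, and the factor to be bounded is $\E[W_m]$.
For $1\le j\le m$, we have $a_{j-1}-a_j=4a_{j-1}a_j\ge4a_j^2$.
Hence, expanding $\norm{S_{j-1}+\eps_j}^2$ and putting $h_j:=v_j+2a_jS_{j-1}$,
\begin{align*}
\log\frac{W_j}{W_{j-1}}
&=a_j\norm{\eps_j}^2+\ip{h_j}{\eps_j}-\norm{v_j}^2-(a_{j-1}-a_j)\norm{S_{j-1}}^2\\
&\le 4a_j+\ip{h_j}{\eps_j}-\norm{v_j}^2-\norm{2a_jS_{j-1}}^2\\
&\le 4a_j+\ip{h_j}{\eps_j}-\tfrac12\norm{h_j}^2 .
\end{align*}
The pair $(W_{j-1},h_j)$ is independent of $\eps_j$.
Conditioning on it, Eq.~\eqref{eq.hoeffding} yields $\E[W_j]\le\e^{4a_j}\E[W_{j-1}]$.
Therefore
\[
\log\E[W_m]\le\sum_{j=1}^m\frac1{m+j}\le\int_m^{2m}\frac{\mathrm{d}t}{t}=\log2 . \tag*{$\blacksquare$}
\]

\subsection{Oracle inequality: proof of Theorem~\ref{thm.oracle}}
\label{sec.proof.oracle}

\noindent\textbf{Union bound.}
For $\sigma,\tau\in\cT_n$, let $u_{\sigma,\tau}:=\Pi_\tau\mus-\Pi_\sigma\mus$ and
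\[
Z_{\sigma,\tau}:=\frac\eta4\ip{u_{\sigma,\tau}}{\eps}-\frac{\eta^2}{16}\norm{u_{\sigma,\tau}}^2+\frac18\norm{\Pi_\tau\eps}^2 .
\]
Proposition~\ref{pro.exp} with $v=\eta u_{\sigma,\tau}/4$ shows that $\E\exp(Z_{\sigma,\tau})\le2^{D_\tau}\le\e^{w(\tau)}$.
Let $\Omega$ be the event on which
\begin{equation}\label{eq.Omega}
\forall\sigma,\tau\in\cT_n,\qquad Z_{\sigma,\tau}\le y+w(\sigma)+2w(\tau).
\end{equation}
Since $\sum_{\tau\in\cT_n}\e^{-w(\tau)}=\sum_{D=1}^n\e^{-D}\le1$, Markov's inequality gives
\[
\P(\Omega^c)\le\sum_{\sigma,\tau\in\cT_n}\e^{-y-w(\sigma)-w(\tau)}\le\e^{-y}.
\]

\noindent\textbf{Conclusion on $\Omega$.}
Fix $\sigma\in\cT_n$, and write $p:=n\pen$, $\muh:=\muh_{\tauh}$, $f:=\Pi_\sigma\mus$ and $u:=u_{\sigma,\tauh}$.
By Eq.~\eqref{eq.tauh} and~\eqref{eq.ls}, and because $f\in F_\sigma$,
\[
\norm{Y-\muh}^2+p(\tauh)\le\norm{Y-\muh_\sigma}^2+p(\sigma)\le\norm{Y-f}^2+p(\sigma).
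\]
Substituting $Y=\mus+\eps$ and expanding the squares,
\begin{equation}\label{eq.basic}
\norm{\muh-\mus}^2+p(\tauh)\le\norm{f-\mus}^2+p(\sigma)+2\ip{\muh-f}{\eps}.
\end{equation}
As $\muh-f=u+\Pi_{\tauh}\eps$ and $2\le1/\eta$, the last term satisfies
\[
2\ip{\muh-f}{\eps}=2\ip{u}{\eps}+2\norm{\Pi_{\tauh}\eps}^2\le\frac\eta2\norm{u}^2+\frac8\eta Z_{\sigma,\tauh}.
\]
By Eq.~\eqref{eq.bias},
\[
\tfrac12\norm{u}^2\le\norm{\Pi_{\tauh}\mus-\mus}^2+\norm{f-\mus}^2\le\norm{\muh-\mus}^2+\norm{f-\mus}^2 .
\]
Eq.~\eqref{eq.pen} implies $8w/\eta\le\eta p$, so by Eq.~\eqref{eq.Omega} and $2\eta\le1$,
\[
\frac8\eta Z_{\sigma,\tauh}\le\frac{8y}\eta+\eta\,p(\sigma)+p(\tauh).
\]
Inserting these three bounds into Eq.~\eqref{eq.basic}, we get
\[
(1-\eta)\norm{\muh-\mus}^2\le(1+\eta)\bigl[\norm{\Pi_\sigma\mus-\mus}^2+p(\sigma)\bigr]+\frac{8y}\eta .
\]
Dividing by $(1-\eta)n$ and minimizing over $\sigma$ proves Eq.~\eqref{eq.oracle}. \finproof

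\subsection{Why is a concentration inequality not needed?}

\citet[Proposition~1]{ACH} show that $\norm{\Pi_\tau\eps}^2$ concentrates around its expectation.
That result is of separate interest, and we do not reprove it.
When it is applied to the oracle inequality, however, the expectation is replaced by its upper bound $M^2D_\tau$.
A loss of a constant factor per segment in the exponential moment is thus harmless, and Proposition~\ref{pro.exp} allows exactly this loss.
Once it is allowed, the increment of $\norm{S_j}^2$ can be replaced by its linear part plus a constant.
The quadratic term then becomes a sum of linear terms, which merge with $\ip{v}{\eps}$ through the vectors $h_j$.
This is why no vector-valued tail bound, moment computation or Bernstein inequality appears.

\section{Conclusion}
\label{sec.conclusion}

The oracle inequality for KCP follows from Hoeffding's lemma, one induction and one union bound.
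The distribution of the data enters only through Proposition~\ref{pro.exp}.
This makes it easy to weaken the independence assumption, as \citet{ACH} anticipated.
We give two examples, both under \eqref{hyp}.

\paragraph{Martingale noise}
Assume that $\E[Y_i\mid X_1,\dots,X_{i-1}]=\mus_i$ for every $i$.
Then Eq.~\eqref{eq.hoeffding} holds conditionally on the past.
The induction of Section~\ref{sec.proof.exp} bounds the contribution of each segment by $2$, conditionally on the preceding segments.
Proposition~\ref{pro.exp} follows by successive conditioning, and Theorem~\ref{thm.oracle} holds with the same constants.

\paragraph{Finite-range dependence}
Assume that $(X_i)_{i\le j}$ is independent of $(X_i)_{i>j+r}$ for every $j$, where $r\ge0$ is an integer.
Write $\eps=\eps^{(0)}+\dots+\eps^{(r)}$, where $\eps^{(s)}$ keeps the coordinates congruent to $s$ modulo $r+1$ and is zero elsewhere.
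The proof of Proposition~\ref{pro.exp} applies to each $\eps^{(s)}$, whose coordinates are independent.
The exponential in that proposition is a convex function of the noise, so the bound also holds for the average $\eps/(r+1)$.
After rescaling $v$, this is Proposition~\ref{pro.exp} for $\eps$ with $M$ replaced by $(r+1)M$.
Theorem~\ref{thm.oracle} therefore holds with the same replacement.

\appendix
\section{Hoeffding's lemma}
\label{app}

We include the standard proof for completeness.

\begin{lemma}[\citealp{Hoe}]\label{lem.hoeffding}
If $\xi$ is a real random variable with $|\xi|\le b$ almost surely, then $\E\exp(\xi-\E[\xi])\le\exp(b^2/2)$.
\end{lemma}

\noindent\textbf{Proof}
The function $\psi(t):=\log\E\exp\bigl(t(\xi-\E[\xi])\bigr)$ satisfies $\psi(0)=\psi'(0)=0$ and
\[
\psi''(t)=\frac{\E[\xi^2\e^{t\xi}]}{\E[\e^{t\xi}]}-\Bigl(\frac{\E[\xi\e^{t\xi}]}{\E[\e^{t\xi}]}\Bigr)^2\le b^2 .
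\]
By Taylor's formula, $\psi(1)\le b^2/2$. \finproof

\end{document}
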